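\documentclass{svproc}
\usepackage{amssymb,amsmath,url}
\usepackage[all]{xy}

\newcommand{\imp}{\supset}
\newcommand{\sT}{\mathsf{T}\,}
\newcommand{\sF}{\mathsf{F}\,}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\IntQ}{\mathsf{IntQ}}
\newcommand{\IntQC}{\mathsf{IntQC}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\Gt}{\mathsf{G3}}
\newcommand{\Ns}{\mathsf{N}}
\newcommand{\Lab}{\mathfrak{L}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\anc}{\preccurlyeq}

\begin{document}
\mainmatter
\title{A Direct Proof of the Correspondence between Nested and Labelled Calculi for Intuitionistic Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Direct Correspondence between Nested and Labelled Calculi}
\institute{}
\maketitle

\begin{abstract}
By eliminating structural rules, Lyon related labelled calculi to variants of Fitting's nested calculi for propositional intuitionistic logic and for its first-order extensions with non-constant and constant domains. This paper gives a short, self-contained proof of the correspondence. A derivation is replayed bottom-up in the other calculus, along a map that sends its formulae to formulae already seen on the branch under construction. No admissibility, invertibility, cut-elimination, or completeness result is used. For non-constant domains, one direction of the published statement needs a correction. We give a counterexample, prove that direction for all sequents once contraction is allowed, and prove it without contraction for a class of sequents that covers all formulae. All translations are effective.
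\end{abstract}

\section{Introduction}\label{sec:intro}

Gentzen's sequent calculus~\cite{Gen35} can be adapted to logics with a relational semantics in two well-known ways. \emph{Labelled calculi}~\cite{DycNeg12,Sim94,Vig00} name the worlds of a model and express frame conditions as structural rules, which makes them easy to design. \emph{Nested calculi}~\cite{Bru09,Bul92,Fit14,Kas94} arrange ordinary sequents in a tree and carry no explicit relational information, which makes them economical. Translations between the two allow results to be moved from one kind of calculus to the other.

Lyon~\cite{Lyo21} studied such translations for propositional intuitionistic logic $\Int$ and for the first-order logics $\IntQ$ (non-constant domains) and $\IntQC$ (constant domains). Each of these logics $\XX$ has a labelled calculus $\Gt\XX$ and a nested calculus $\Ns\XX$, the latter a variant of Fitting's~\cite{Fit14}, and each nested sequent $\Sigma$ has a labelled form $\Lab(\Sigma)$. The main theorem of~\cite{Lyo21} (Thm.~17, which closes Sect.~8.1 there) asserts the following:
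\begin{itemize}
\item[(i)] if $\Lab(\Sigma)$ is derivable in $\Gt\XX$, then $\Sigma$ is derivable in $\Ns\XX$;
\item[(ii)] derivations of $\Sigma$ in $\Ns\XX$ translate effectively into derivations of $\Lab(\Sigma)$ in $\Gt\XX$.
\end{itemize}
The proof enlarges each labelled calculus, establishes admissibility and invertibility results for the enlarged system, and permutes five structural rules out of its derivations. Part (ii) also uses cut-elimination. For $\IntQ$, part (i) rests on the completeness of $\Ns\IntQ$, and a proof-theoretic argument is left open.

Structural rule elimination is likewise the method of the related literature; see~\cite{GorRam12} for provability logic, \cite{LyoEtAl23,Pim18} for $\Int$, and~\cite{Lyo20} for $\Int$ and $\IntQC$. Lyon's thesis~\cite{LyoThesis} treats both first-order logics with reachability rules and arrives at differently formulated nested calculi. Lyon and Ostropolski-Nalewaja~\cite{LyoOst} give an abstract theory of the permutations involved, with polynomial bounds.

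In this paper we translate directly. We read the given derivation from the bottom up and require only that the image of each of its formulae has appeared \emph{somewhere on the branch} being built. A structural inference then needs no counterpart, and a formula that has already been decomposed need not be decomposed again. For $\Int$ and $\IntQC$, each direction becomes one induction with three cases. The same inductions serve for $\IntQ$, where part (i) needs in addition that the inferences be sorted and the parameters renamed.

We prove (ii) for all three logics, and (i) for $\Int$ and $\IntQC$, exactly as stated. Part (i) for $\IntQ$ is \emph{false} for the calculus printed in~\cite{Lyo21} (Prop.~\ref{prop:counter}), because contraction, which is claimed there to be admissible, is not. We prove it for every $\Sigma$ once contraction is allowed. For the printed calculus we prove it for all \emph{anchored} $\Sigma$, which include all sequents without nestings and all sequents without parameters. This is enough for $\Ns\IntQ$ to inherit completeness from $\Gt\IntQ$, as was hoped in~\cite{Lyo21}.

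Several of our tools are borrowed. Signed formulae and reasoning about whole branches come from tableaux~\cite{Smu68}, reading accessibility off a tree from prefixed tableaux~\cite{Fit72}, and retaining principal formulae from Kleene~\cite{Kle52}. Inferences are replayed along homomorphisms that stretch edges into paths in~\cite{Cyc26}, where the aim is to unravel cyclic nested proofs. Our sorting step is related to Pimentel's normal form for nested proofs~\cite{Pim18}, and to the reading of a proof as a set of inferences ordered by dependency~\cite{Mil87}. (NB. The normal form in~\cite{Pim18} is derived from the permutability of rules, which we do not assume.)

Sect.~\ref{sec:prelim} and Sect.~\ref{sec:calculi} fix the language and the calculi, and Sect.~\ref{sec:fund} records the one fact about branches that we need. Part (i) is treated in Sect.~\ref{sec:easy} and Sect.~\ref{sec:intq}. Sect.~\ref{sec:reverse} proves part (ii) and assembles the main theorem (Thm.~\ref{thm:main}), and Sect.~\ref{sec:concl} concludes. Fig.~\ref{fig:map} displays the translations.

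\begin{figure}[t]
\noindent\hrule
\[
\xymatrix@C=6em@R=3em{
{\Gt\Int}\ar@/_/[d]_{\text{Thm.~\ref{thm:easy}}} &
{\Gt\IntQ}\ar@/_/[d]_{\text{Thm.~\ref{thm:intq}}} &
{\Gt\IntQC}\ar@/_/[d]_{\text{Thm.~\ref{thm:easy}}} \\
{\Ns\Int}\ar@/_/[u]_{\text{Thm.~\ref{thm:reverse}}} &
{\Ns\IntQ+(ctr)}\ar@/_/[u]_{\text{Thm.~\ref{thm:reverse}}} &
{\Ns\IntQC}\ar@/_/[u]_{\text{Thm.~\ref{thm:reverse}}}
}
\]
\hrule
\caption{The translations. Contraction is not needed for anchored sequents.}\label{fig:map}
\end{figure}

\section{Logical Preliminaries}\label{sec:prelim}

First-order formulae are built from atoms and $\bot$ with $\land$, $\lor$, $\imp$, $\forall$, and $\exists$. There are no function symbols. Bound variables $x,y,\ldots$ are kept apart from \emph{parameters} $a,b,c,\ldots$, which take the place of free variables, and $A(a/x)$ results from substituting $a$ for the free occurrences of $x$ in $A$. Propositional formulae have only nullary atoms and no quantifiers. In the propositional case, everything said below about parameters and domains is to be ignored. Our arguments make no use of semantics.

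\section{Proof Calculi for the Three Logics}\label{sec:calculi}

We present the calculi of~\cite{Lyo21} in a notation that serves both formalisms. A \emph{signed formula} is an expression $w:\sT A$ or $w:\sF A$, where $w$ is a \emph{label}. The sign $\mathsf{T}$ marks the antecedent and $\mathsf{F}$ the succedent.

\subsection{The Labelled Calculi}

A \emph{labelled sequent} is a finite multiset of \emph{items}: signed formulae, atoms $w\le v$, and domain atoms $a\in D_w$. A rule is specified by lists of items $P$ and $Q_1,\ldots,Q_m$, and is read bottom-up. It applies to any conclusion that contains the items of $P$, and its $j$-th premise is obtained by adding $Q_j$. A signed formula in $P$ is \emph{principal}. A \emph{consuming} rule also deletes one copy of its principal formula; other rules delete nothing. \emph{Eigenvariables} must not occur in the conclusion.

The rules are listed in Fig.~\ref{fig:labelled}. The label written $v$ there is the \emph{site} of the inference. $\Gt\IntQC$ has all the rules, $\Gt\IntQ$ lacks $(cd)$, and $\Gt\Int$~\cite{DycNeg12} also lacks $(nd)$, $(ihd)$, and the quantifier rules.

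\begin{figure}[t]
\noindent\hrule
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
 & P & Q_1\mid\cdots\mid Q_m & \text{eigenvariables}\\[3pt]
\multicolumn{4}{l}{\textit{Consuming logical rules}}\\
(\land_l) & v:\sT A\land B & v:\sT A,\ v:\sT B\\
(\land_r) & v:\sF A\land B & v:\sF A\ \mid\ v:\sF B\\
(\lor_l) & v:\sT A\lor B & v:\sT A\ \mid\ v:\sT B\\
(\lor_r) & v:\sF A\lor B & v:\sF A,\ v:\sF B\\
(\imp_r) & w:\sF A\imp B & w\le v,\ v:\sT A,\ v:\sF B & v\\
(\exists_l) & v:\sT\exists xA & a\in D_v,\ v:\sT A(a/x) & a\\
(\forall_r) & w:\sF\forall xA & w\le v,\ a\in D_v,\ v:\sF A(a/x) & v,a\\[3pt]
\multicolumn{4}{l}{\textit{Non-consuming logical rules}}\\
(id) & w\le v,\ \vec a\in D_w, & \text{no premises}\\
 & \quad w:\sT p(\vec a),\ v:\sF p(\vec a)\\
(\bot_l) & v:\sT\bot & \text{no premises}\\
(\imp_l) & w\le v,\ w:\sT A\imp B & v:\sF A\ \mid\ v:\sT B\\
(\forall_l) & w\le v,\ a\in D_v,\ w:\sT\forall xA & v:\sT A(a/x)\\
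(\exists_r) & a\in D_v,\ v:\sF\exists xA & v:\sF A(a/x)\\[3pt]
\multicolumn{4}{l}{\textit{Structural rules}}\\
(ref) & \text{empty} & v\le v\\
(tra) & w\le u,\ u\le v & w\le v\\
(ihd) & \text{empty} & a\in D_v & a\\
(nd) & w\le v,\ a\in D_w & a\in D_v\\
(cd) & v\le w,\ a\in D_w & a\in D_v
\end{array}
\]
\hrule
\caption{The labelled rules. In $(id)$, $\vec a\in D_w$ stands for one domain atom for each parameter of the atom $p(\vec a)$, which may be nullary.}\label{fig:labelled}
\end{figure}

A signed formula is \emph{permanent} iff no consuming rule applies to it. Thus atoms and $\bot$ are permanent under either sign, as are formulae of the forms $\sT A\imp B$, $\sT\forall xA$, and $\sF\exists xA$. A \emph{cumulative} derivation is defined like an ordinary one, except that principal formulae are never deleted.

\subsection{The Nested Calculi}

A \emph{nested sequent} is a finite rooted tree of labels, called \emph{components}, together with a finite multiset of signed formulae over these labels. In the usual notation, $X\to Y,[\Sigma_1],\ldots,[\Sigma_n]$ has the formulae of $X$ signed $\mathsf{T}$ and those of $Y$ signed $\mathsf{F}$ at its root, and the $\Sigma_i$ as its immediate subtrees. We write $w\anc v$ iff $v$ is $w$ or a descendant of $w$. A parameter \emph{occurs in} $v$ iff it occurs in a formula labelled $v$, and is \emph{available at} $v$ iff it occurs in some $u\anc v$.

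The nested rules are obtained from the logical rules of Fig.~\ref{fig:labelled} as follows:
\begin{itemize}
\item[$\blacktriangleright$] all domain atoms are dropped;
\item[$\blacktriangleright$] in $(\imp_r)$ and $(\forall_r)$, adding $w\le v$ means making $v$ a new child of $w$;
\item[$\blacktriangleright$] in $(id)$, $(\imp_l)$, and $(\forall_l)$, the requirement $w\le v$ is replaced by $w=v$;
\item[$\blacktriangleright$] there is a further non-consuming rule $(lift)$, which requires $w:\sT A$ and adds $v:\sT A$ for a child $v$ of $w$.
\end{itemize}
$\Ns\Int$ consists of the propositional rules and $(lift)$. $\Ns\IntQC$ has all the rules, with $(\forall_r)$ replaced by the rule $(\forall_r^c)$, which consumes $v:\sF\forall xA$ and adds $v:\sF A(a/x)$ for an eigenvariable $a$. $\Ns\IntQ$ keeps $(\forall_r)$, but its \emph{instantiations}, i.e. its $(\forall_l)$ and $(\exists_r)$ inferences, must satisfy:
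\begin{flushleft}
$(\dagger)$ \ In the conclusion, $a$ is available at $v$ or does not occur at all.
\end{flushleft}
We write $\Ns\IntQ^{\circ}$ for $\Ns\IntQ$ without $(\dagger)$. The contraction rule $(ctr)$, which belongs to none of these calculi, requires a signed formula and adds a second copy of it.

\begin{remark}
In~\cite{Lyo21} the nested calculi have rules for negation in place of $(\bot_l)$. There $\neg A$ is read as $A\imp\bot$ on the labelled side, and $\bot$ as $q\land\neg q$ on the nested side; we reserve the atom $q$ for this purpose. Derivations convert step by step between the two presentations. The rule $(\neg_l)$ is $(\imp_l)$ for $A\imp\bot$ without its right premise, which is an instance of $(\bot_l)$. The rule $(\neg_r)$ is $(\imp_r)$ without the formula $v:\sF\bot$, which has no parameters and is used by no logical rule, and so may be inserted or erased. For the defined $\bot$, the rule $(\bot_l)$ is derived by $(\land_l)$, $(\neg_l)$, and $(id)$. To return to a primitive $\bot$, close each branch at its first $\sT\bot$, and at each $(\land_r)$ on $\bot$ keep only the premise with $\sF q$, reading this unused formula as $\sF\bot$.
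\end{remark}

\section{Fundamentals for the Translations}\label{sec:fund}

\begin{definition}[The Translation $\Lab$~\cite{Lyo21}]
For a nested sequent $\Sigma$, the labelled sequent $\Lab(\Sigma)$ consists of the signed formulae of $\Sigma$, an atom $w\le v$ whenever $v$ is a child of $w$, and an atom $a\in D_v$ whenever $a$ occurs in $v$.
\end{definition}

The sequents $\Lab(\Sigma)$ are those called \emph{nestedlike} in~\cite{Lyo21}, and the translation $\mathfrak{N}$ of that paper sends $\Lab(\Sigma)$ back to $\Sigma$.

All our derivations are built from the bottom up. A \emph{branch} $\Br$ is a finite sequence of sequents in which each sequent after the first is a premise of an inference concluding its predecessor. The last one is the \emph{top sequent}. An item is \emph{on} $\Br$ iff it occurs in some sequent of $\Br$. The following holds in both formalisms.

\begin{lemma}\label{lem:branch}
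If a signed formula $\varphi$ is on $\Br$ and has not been consumed on $\Br$, then it is in the top sequent. This applies in particular when $\varphi$ is permanent. If $\varphi$ has been consumed on $\Br$, then one of the lists $Q_j$ of that inference is on $\Br$.
\end{lemma}

\begin{proof}
A formula is deleted only by an inference that consumes it, and $\Br$ passes through a premise of that inference.
\qed
\end{proof}

\begin{definition}[Expansion]\label{def:expand}
Let $\varphi$ be a signed formula on $\Br$ that is not permanent. To \emph{expand} $\varphi$ is to do nothing if $\varphi$ has been consumed on $\Br$, and otherwise to apply its consuming rule to the top sequent, with eigenvariables that occur nowhere on $\Br$.
\end{definition}

In either case, each resulting branch carries one of the lists $Q_j$ for $\varphi$, with some values for the eigenvariables. If consuming rules are applied only through expansion, then no signed formula is consumed twice on a branch, and no eigenvariable of such a rule occurs in the first sequent.

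\section{Translating $\Gt\Int$ and $\Gt\IntQC$ into $\Ns\Int$ and $\Ns\IntQC$}\label{sec:easy}

The relation $\anc$ is already reflexive and transitive. If we interpret $\le$ by $\anc$ and disregard domain atoms, the structural rules therefore have nothing to do.

\begin{definition}[Embedding]
Let $\Br$ be a nested branch, and let $h$ map labels to components of its top sequent and parameters to parameters. The map acts on formulae by substitution and need not be injective. It \emph{embeds} a labelled sequent $\Lambda$ in $\Br$ iff:
\begin{flushleft}
$\mathbf{(E1)}$ \ $h\varphi$ is on $\Br$ for each signed formula $\varphi$ of $\Lambda$;\\
$\mathbf{(E2)}$ \ $h(w)\anc h(v)$ for each atom $w\le v$ of $\Lambda$.
\end{flushleft}
\end{definition}

\begin{lemma}[Replay]\label{lem:replay}
Let $\Pi$ be an ordinary or cumulative derivation of $\Lambda$ in $\Gt\Int$, $\Gt\IntQC$, or $\Gt\IntQ$, and let $\Br$ be a branch in $\Ns\Int$, $\Ns\IntQC$, or $\Ns\IntQ^{\circ}$, respectively. If $h$ embeds $\Lambda$ in $\Br$, then a derivation of the top sequent of $\Br$ can be computed.
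\end{lemma}

\begin{proof}
We argue by induction on $\Pi$. Let $I$ be its lowest inference, written as in Fig.~\ref{fig:labelled}. It suffices to extend $\Br$ so that some premise of $I$ embeds in each branch that remains open. The items of $\Lambda$ stay embedded when $\Br$ is extended and when $h$ is changed at eigenvariables of $I$. Hence only the added items $Q_j$ need attention.

\emph{Structural rules.} Leave $\Br$ and $h$ unchanged. The atoms added by $(ref)$ and $(tra)$ satisfy (E2), and there is no condition on domain atoms.

\emph{Consuming rules.} Let $\varphi$ be principal. By (E1) we may expand $h\varphi$. Redefine $h$ on the eigenvariables of $I$ to be the values that the expansion provides. For $(\forall_r)$ in the constant domain case, where the expansion provides a parameter but no child, put $h(v):=h(w)$. On each resulting branch, one of the lists $Q_j$ of $I$ now satisfies (E1) and (E2).

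\emph{Non-consuming logical rules.} The images of the principal formulae are permanent, so they are in the top sequent by Lem.~\ref{lem:branch}. For $(id)$, $(\imp_l)$, and $(\forall_l)$ we have $h(w)\anc h(v)$ by (E2), and we copy the image of the $\mathsf{T}$-formula along the path from $h(w)$ to $h(v)$ by $(lift)$. In all five cases, apply the nested rule of the same name at $h(v)$, using the parameter $h(a)$ in an instantiation. Its $j$-th premise contains the image of $Q_j$; for $(id)$ and $(\bot_l)$, the branch is closed.
\qed
\end{proof}

Given $\Sigma$, let $h$ fix all parameters and all components of $\Sigma$, and send all other labels to the root. This map embeds $\Lab(\Sigma)$ in the branch consisting of $\Sigma$ alone. From a derivation $\Pi$ of $\Lab(\Sigma)$, the construction above thus produces a derivation of $\Sigma$, which we call the \emph{replay} of $\Pi$.

\begin{theorem}\label{thm:easy}
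Let $\XX\in\{\Int,\IntQC\}$ and let $\Sigma$ have $k$ components. A derivation of $\Lab(\Sigma)$ in $\Gt\XX$ with $n$ inferences is effectively translatable into a derivation of $\Sigma$ in $\Ns\XX$ with at most $n(n+k)$ inferences.
\end{theorem}

\begin{proof}
Take the replay. Each labelled inference is replayed at most once, by at most one logical inference and fewer than $n+k$ applications of $(lift)$.
\qed
\end{proof}

\section{Translating $\Gt\IntQ$ into $\Ns\IntQ$}\label{sec:intq}

For $\IntQ$ it remains to secure $(\dagger)$. The obstacle is that a domain atom persists along a labelled branch, whereas a parameter may cease to be available when a formula is consumed. This can be fatal.

\begin{proposition}\label{prop:counter}
Let $U:=\forall x(p(x)\lor r)$, $C:=p(a)\lor U$, and
\[
\Sigma_0\ :=\ C\to r,\,[\ \to p(a)].
\]
Then $\Lab(\Sigma_0)$ is derivable in $\Gt\IntQ$, but $\Sigma_0$ is not derivable in $\Ns\IntQ$.
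\end{proposition}

\begin{proof}
The items of $\Lab(\Sigma_0)$ are $w\le v$, $a\in D_w$, $a\in D_v$, $w:\sT C$, $w:\sF r$, and $v:\sF p(a)$. Apply $(ref)$ at $w$ and then $(\lor_l)$. In the premise with $w:\sT U$, apply $(\forall_l)$ at $w$ with $a$, and then $(\lor_l)$. Every leaf contains $w:\sT p(a)$ or $w:\sT r$, and so is an instance of $(id)$.

For the second claim, call a sequent $X\to r,[X'\to p(a)]$ \emph{bad} iff:
\begin{itemize}
\item[$\blacktriangleright$] $X$ is a single copy of $C$, or consists of formulae $U$, $p(b)\lor r$, and $p(b)$ with $b\ne a$;
\item[$\blacktriangleright$] $X'$ consists of formulae $C$, $U$, $r$, $p(b)\lor r$ with $b$ arbitrary, and $p(b)$ with $b\ne a$.
\end{itemize}
The sequent $\Sigma_0$ is bad, and no bad sequent is initial. It therefore suffices to show that an inference with a bad conclusion has a bad premise. Only $(lift)$, $(\lor_l)$, and $(\forall_l)$ can apply. The claim is clear for $(lift)$, and for $(\forall_l)$ in the child. For $(\lor_l)$ on $C$, choose $U$. For $(\lor_l)$ on $p(b)\lor r$, choose $p(b)$ in the root and $r$ in the child. If $(\forall_l)$ is applied in the root, then $X$ contains $U$, so $a$ occurs in the child but not in the root. By $(\dagger)$ the parameter used is not $a$, and the premise is bad.
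\qed
\end{proof}

The formula interpretation $\forall y((p(y)\lor U)\imp(r\lor(\top\imp p(y))))$ of $\Sigma_0$ is intuitionistically valid. The step that fails in~\cite{Lyo21} is thus the appeal to the completeness of this multiset calculus for arbitrary nested sequents. Completeness for formulae is unaffected (Cor.~\ref{cor:inherit}). Nor does the example concern later calculi that record the available variables in signatures~\cite{Lyo23}.

\begin{definition}[Anchored]
A nested sequent is \emph{anchored} iff, whenever a parameter occurs both in a component $u$ and in a proper descendant of $u$, it occurs in a signed formula with label $u'\anc u$ that is permanent or is present at least twice. We write $\Sigma^2$ for the result of doubling every signed formula of $\Sigma$.
\end{definition}

Sequents with one component, sequents without parameters, and all sequents $\Sigma^2$ are anchored.

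Even for anchored sequents, the order of inferences matters. To derive $U\to r,\ s\imp p(a)$ bottom-up, one must instantiate $U$ before $(\imp_r)$ removes $a$ from the root, whereas a labelled derivation may take these steps in either order. We therefore sort the labelled derivation before replaying it.

Let $\Pi$ be a derivation of $\Lab(\Sigma)$ in $\Gt\IntQ$ with $n$ inferences. Being derivable, $\Lab(\Sigma)$ is non-empty, and so it mentions every component of $\Sigma$. By renaming, we assume that each eigenvariable belongs to a single inference and occurs only above it. We replace any label that is neither an eigenvariable nor a component of $\Sigma$ by the root; all inferences remain correct. The \emph{level} $\ell(v)$ of a component of $\Sigma$ is its depth. For the eigenvariable $v$ of $(\imp_r)$ or $(\forall_r)$ we put $\ell(v):=\ell(w)+1$, with $w$ as in Fig.~\ref{fig:labelled}. The level of an inference is that of its site.

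\begin{lemma}[Sorting]\label{lem:sort}
From $\Pi$ one can compute a cumulative derivation $\Pi'$ of $\Lab(\Sigma)$ in which each branch, read upward, applies distinct inferences of $\Pi$ in order of non-decreasing level.
\end{lemma}

\begin{proof}
Give the items $v:\sT A$, $v:\sF A$, $a\in D_v$, and $w\le v$ the level $\ell(v)$. By induction from the end sequent, each atom $w\le v$ in $\Pi$ has $\ell(w)\le\ell(v)$. Since $(cd)$ is absent, Fig.~\ref{fig:labelled} then shows:
\begin{flushleft}
$(*)$ \ An inference of level $d$ requires only items of level at most $d$, and adds only items of level $d$.
\end{flushleft}
List the inferences of $\Pi$ as $I_1,\ldots,I_n$ by level, and within a level by distance from the end sequent. Call $I_i$ \emph{ready} at a sequent that contains the items it requires and, if $I_i$ is $(ref)$ or $(ihd)$, mentions its site. Start from $\Lab(\Sigma)$, and at stage $i$ apply $I_i$ cumulatively to every open leaf at which it is ready. A label or parameter outside $\Lab(\Sigma)$ can enter a branch only as an eigenvariable, at the stage of its own inference. Hence the eigenvariable conditions hold.

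Suppose that a branch $\Br$ is open after stage $n$. We use it to walk upward through $\Pi$, starting at the lowest inference. Assume that we have reached $I$, and that each inference $J$ below $I$ was applied on $\Br$, with $\Br$ taking the premise that leads to $I$. Each item required by $I$ is in $\Lab(\Sigma)$ or was added by such a $J$, and then $J$ precedes $I$ in the list by $(*)$. Similarly, the site of a $(ref)$ or $(ihd)$ inference $I$ is in $\Lab(\Sigma)$ or was introduced by such a $J$ of the same level. So $I$ was ready at its stage and was applied on $\Br$. As $\Br$ is open, it takes a premise of $I$, and we move to the inference of $\Pi$ that concludes this premise. The walk never ends, although $\Pi$ is finite. Hence no branch is open.
\qed
\end{proof}

Sorting yields the following weak form of $(\dagger)$ for an instantiation at a component $z$ with a parameter $b$:
\begin{flushleft}
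$(\ddagger)$ \ In the conclusion, $b$ is available at $z$ or occurs in no proper descendant of $z$.
\end{flushleft}

\begin{lemma}\label{lem:weak}
If $\Sigma$ is anchored, then every instantiation in the replay of $\Pi'$ satisfies $(\ddagger)$.
\end{lemma}

\begin{proof}
During the replay, $h(v)$ has depth $\ell(v)$ for each label $v$ of the current labelled sequent, since the label introduced by $(\imp_r)$ or $(\forall_r)$ is sent to a child of $h(w)$. Replaying an inference of level $d$ therefore creates or alters only components of depth at most $d$.

Consider the replay of an instantiation with site $v$ and parameter $a$, and let $z:=h(v)$. As $\Pi'$ is sorted, the proper descendants of $z$ are components of $\Sigma$ with their original formulae. Suppose that $h(a)$ occurs in one of them, and hence in $\Sigma$. The map $h$ has been changed only by assigning eigenvariables of expansions as values, and these do not occur in $\Sigma$. So $h(a)=a$, and $a$ is not an eigenvariable of $\Pi$.

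The required atom $a\in D_v$ must then stem from an atom $a\in D_u$ of $\Lab(\Sigma)$ by zero or more $(nd)$ inferences, and (E2) gives $u=h(u)\anc z$. Thus, in $\Sigma$, the parameter $a$ occurs in $u$ and in a proper descendant of $u$. It consequently occurs in a permanent or repeated formula of $\Sigma$ with label $u'\anc z$. No formula is consumed twice on a branch of the replay, so this formula is still present, and $a$ is available at $z$.
\qed
\end{proof}

The only cases of $(\ddagger)$ that $(\dagger)$ excludes are those where the parameter occurs in unrelated parts of the tree. Such occurrences can be renamed apart.

\begin{lemma}[Renaming]\label{lem:rename}
A derivation of $S$ in $\Ns\IntQ^{\circ}$ whose instantiations satisfy $(\ddagger)$ is effectively transformable into a derivation of $S$ in $\Ns\IntQ$ of the same shape.
\end{lemma}

\begin{proof}
Consider families $\sigma$ of maps $\sigma_u$ on parameters, one for each component $u$ of $S$. Call $\sigma$ \emph{coherent for} $S$ iff $\sigma_z(b)=\sigma_u(b)$ whenever $u\anc z$ and $b$ is available at $u$. Let $\sigma S$ result from applying each $\sigma_u$ to the formulae labelled $u$. We derive $\sigma S$ in $\Ns\IntQ$ for every coherent $\sigma$, by induction on the given derivation. The family of identity maps then gives the lemma.

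Initial sequents are mapped to initial sequents. Otherwise, let the lowest inference add its formulae at $v$. If $v$ is a new child of $w$, put $\sigma_v:=\sigma_w$. If the inference is a quantifier inference with parameter $a$, there are two cases.
\begin{itemize}
\item[$\blacktriangleright$] If $a$ is available at $v$ in $S$, then the inference is an instantiation, and by coherence $\sigma_v(a)$ is available at $v$ in $\sigma S$.
\item[$\blacktriangleright$] If not, then by $(\ddagger)$ or the eigenvariable condition, $a$ occurs in no component of $S$ comparable with $v$. Choose $c$ not occurring in $\sigma S$, and reset $\sigma_z(a):=c$ for all $z$ in the subtree of $v$. In $S$, the parameter $a$ is available nowhere in that subtree, so $\sigma S$ is unchanged and $\sigma$ remains coherent for $S$.
\end{itemize}
Every other parameter of an added formula occurs in the principal formula. Thus a premise makes no parameter newly available at a component of $S$, except $a$ in the second case, and then only in the subtree of $v$, where its image is always $c$. So $\sigma$ is coherent for the premises. If the principal formula lies in the parent $w$ of $v$, then $\sigma_v$ and $\sigma_w$ agree on its parameters. Hence $\sigma$ maps the inference to an inference by the same rule, and the two cases show that its side condition in $\Ns\IntQ$ holds. Apply the induction hypothesis to the premises.
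\qed
\end{proof}

\begin{theorem}\label{thm:intq}
Every derivation of $\Lab(\Sigma)$ in $\Gt\IntQ$ is effectively translatable into a derivation of $\Sigma$ in $\Ns\IntQ+(ctr)$, and into one in $\Ns\IntQ$ if $\Sigma$ is anchored.
\end{theorem}

\begin{proof}
For anchored $\Sigma$, sort the derivation (Lem.~\ref{lem:sort}), replay it (Lem.~\ref{lem:replay} and~\ref{lem:weak}), and rename (Lem.~\ref{lem:rename}). For arbitrary $\Sigma$, add a spare copy of each formula of $\Sigma$ to every sequent of $\Pi$. These copies contain no eigenvariables, so the result derives $\Lab(\Sigma^2)$. Since $\Sigma^2$ is anchored, we obtain a derivation of it in $\Ns\IntQ$, and $\Sigma$ follows by $(ctr)$.
\qed
\end{proof}

\section{Reverse Translations and Inheritance}\label{sec:reverse}

\subsection{From Nested to Labelled Derivations}

The reverse translation is again a replay. This time $(lift)$ is the rule that should need no counterpart, so we allow the image of a $\mathsf{T}$-formula to lie at an earlier label. Dually, allowing the image of an $\mathsf{F}$-formula to lie at a later label takes care of $(\forall_r^c)$.

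\begin{theorem}\label{thm:reverse}
Let $\XX\in\{\Int,\IntQ,\IntQC\}$. Every derivation of $\Sigma$ in $\Ns\XX+(ctr)$ is effectively translatable into a derivation of $\Lab(\Sigma)$ in $\Gt\XX$, of size polynomial in that of the given derivation.
\end{theorem}

\begin{proof}
Start from $\Lab(\Sigma)$ and, in the first-order cases, apply $(ihd)$ at the root with a new parameter $c$. Now, and again after each logical inference, \emph{saturate} the branch: apply $(ref)$, $(tra)$, and whichever of $(nd)$ and $(cd)$ the calculus has, until they yield no new atom over the labels present. Reading $\le$ and the sets $D_u$ off the top sequent of a branch $\Br$ built in this way, we have:
\begin{flushleft}
$\mathbf{(S1)}$ \ $\le$ is a preorder in which the root is least, and $c\in D_u\subseteq D_{u'}$ whenever $u\le u'$. For $\IntQC$, all $D_u$ are equal.\\
$\mathbf{(S2)}$ \ Each parameter of a formula labelled $u$ on $\Br$ belongs to $D_u$.
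\end{flushleft}
Indeed, (S1) holds by saturation, since each new label is attached to an old one. (S2) holds in $\Lab(\Sigma)$, and a parameter of a formula added at a site $v$ either comes with a domain atom for $v$ or occurs in a principal formula with label $w\le v$.

Let $g$ map the components of a nested sequent $S$ to labels, and parameters to parameters. Say that $g$ \emph{weakly embeds} $S$ in $\Br$ iff:
\begin{flushleft}
$\mathbf{(W1)}$ \ each $v:\sT A$ of $S$ has a \emph{witness} $u:\sT gA$ on $\Br$ with $u\le g(v)$, and each $v:\sF A$ of $S$ has a \emph{witness} $u:\sF gA$ on $\Br$ with $g(v)\le u$;\\
$\mathbf{(W2)}$ \ $g(w)\le g(v)$ whenever $w\anc v$;\\
$\mathbf{(W3)}$ \ $g(a)\in D_{g(v)}$ whenever $a$ occurs in $v$.
\end{flushleft}
The identity weakly embeds $\Sigma$ in the initial branch. We show by induction on a derivation of $S$ that, if $S$ weakly embeds in $\Br$, then the top sequent of $\Br$ is derivable. As in Lem.~\ref{lem:replay}, we extend $\Br$ so that a premise of the lowest inference weakly embeds in each open branch. We change $g$ only at symbols that do not occur in $S$, so only the added formulae and components need attention. For parameters inherited from the principal formula, (W3) follows from (W2) and (S1).

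\emph{The rules $(lift)$ and $(ctr)$.} Change nothing. The witness of the principal formula is also a witness of the new copy.

\emph{Consuming rules.} Expand the witness of the principal formula, and let $u$ be its label. In a quantifier case, let $g$ send the nested eigenvariable $a$ to the parameter $b$ that the expansion provides.
\begin{itemize}
\item[$\blacktriangleright$] For the $\land$ and $\lor$ rules and $(\exists_l)$ at $v$, the expansion provides formulae with the same label $u$ and the same sign. They are witnesses for the corresponding premise. For $(\exists_l)$ we also have $b\in D_u\subseteq D_{g(v)}$.
\item[$\blacktriangleright$] For $(\imp_r)$ and $(\forall_r)$, creating a child $v$ of $w$, the expansion provides a label $u'$ with $g(w)\le u\le u'$. This label carries the required formulae, and $b\in D_{u'}$ for $(\forall_r)$. Put $g(v):=u'$.
\item[$\blacktriangleright$] For $(\forall_r^c)$ at $v$, the expansion provides $u':\sF(gA)(b/x)$ with $g(v)\le u\le u'$. This is a witness of $v:\sF A(a/x)$, and $b\in D_{u'}=D_{g(v)}$ by (S1).
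\end{itemize}

\emph{Non-consuming logical rules}, applied at $v$. The witnesses of the principal formulae are permanent, so they are in the top sequent. For $(\bot_l)$, that sequent is initial. For $(id)$, the witnesses have labels $u\le g(v)\le u'$, so it is initial by (S1) and (S2).

For an instantiation with $a$, we first ensure that $g(a)\in D_{g(v)}$. If $a$ does not occur in $S$, reset $g(a):=c$. If it does, use (W2), (W3), and (S1): for $\IntQ$ the parameter is available at $v$ by $(\dagger)$, and for $\IntQC$ all domains are equal.

For $(\imp_l)$ and $(\forall_l)$, the witness has a label $u\le g(v)$, and we apply the labelled rule to it with site $g(v)$. For $(\exists_r)$, the witness has a label $u$ with $g(v)\le u$, so $g(a)\in D_u$, and we apply the labelled rule with site $u$. The added formulae are the required witnesses.

This completes the induction. Each nested inference contributes at most one logical inference, one label, and one parameter. Each saturation takes a number of steps at most quadratic in the number of labels and parameters, which gives the size bound.
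\qed
\end{proof}

\begin{theorem}[Correspondence]\label{thm:main}
Let $\XX\in\{\Int,\IntQ,\IntQC\}$ and let $\Sigma$ be a nested sequent.
\begin{itemize}
\item[(i)] Every derivation of $\Lab(\Sigma)$ in $\Gt\XX$ is effectively translatable into a derivation of $\Sigma$ in $\Ns\XX$, except that $(ctr)$ is allowed when $\XX=\IntQ$ and $\Sigma$ is not anchored. The statement is false without this exception.
\item[(ii)] Every derivation of $\Sigma$ in $\Ns\XX$, with or without $(ctr)$, is effectively translatable into a derivation of $\Lab(\Sigma)$ in $\Gt\XX$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Thm.~\ref{thm:easy}, Thm.~\ref{thm:intq}, and Prop.~\ref{prop:counter}. Part (ii) is Thm.~\ref{thm:reverse}.
\qed
\end{proof}

\subsection{Corollaries}

The labelled calculi are sound and complete: a formula $A$ is a theorem of $\XX$ iff $\Lab(\,\to A)$ is derivable in $\Gt\XX$ (see~\cite{DycNeg12} and~\cite[Thm.~3]{Lyo21}). We use this fact only in the next corollary, whose $\IntQ$ case is the inheritance result left open in~\cite{Lyo21}.

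\begin{corollary}\label{cor:inherit}
For each of the three logics $\XX$, a formula $A$ is a theorem of $\XX$ iff $\to A$ is derivable in $\Ns\XX$.
\end{corollary}

\begin{proof}
The sequent $\to A$ is anchored, so Thm.~\ref{thm:main} applies without $(ctr)$.
\qed
\end{proof}

\begin{corollary}
The rule $(ctr)$ is admissible in $\Ns\Int$ and $\Ns\IntQC$, but not in $\Ns\IntQ$.
\end{corollary}

\begin{proof}
For the first claim, apply Thm.~\ref{thm:reverse} and then Thm.~\ref{thm:easy}. For the second, $\Sigma_0$ is derivable with $(ctr)$ by Thm.~\ref{thm:intq}, and not without it by Prop.~\ref{prop:counter}.
\qed
\end{proof}

\section{Conclusion}\label{sec:concl}

We obtained the correspondence between labelled and nested calculi for intuitionistic logics by mapping sequents into branches. The labelled structural rules, and the nested rules $(lift)$ and $(ctr)$, preserve such maps, so none of them has to be permuted or shown admissible. The remaining work concerns the availability condition of $\Ns\IntQ$, which is also where the published statement needed correcting.

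Five of the six translations are polynomial. In the sixth, from $\Gt\IntQ$ to $\Ns\IntQ$, sorting gives only the bound $2^n$ on the number of inferences. We do not know whether an exponential increase can be avoided there.

\end{document}
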